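\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Square-root error terms for the discrete correlation of infinite sequences on $k$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic test of pseudorandomness compares a sequence with its own shifts. For finite binary words this leads to the correlation measures of Mauduit and S\'ark\"ozy~\cite{MS97}. Grant, Shallit and Stoll~\cite{GSS09} introduced a version for infinite words $x=x_0x_1\cdots$ over $\Sigma=\{0,1,\ldots,k-1\}$, $k\geq2$. Their \textit{discrete correlation coefficient} $\delta(i_1,\ldots,i_m)$ is $0$ if $x_{i_1}=\cdots=x_{i_m}$ and $1$ otherwise. In a random word its mean is $1-k^{1-m}$, and they proved that no word exceeds this value by a fixed amount for all large shifts. For $\vr=(r_1,\ldots,r_m)$ with $0\leq r_1<\cdots<r_m$ we study the error term
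$$\Delta_{\vr}(N)=\sum_{n<N}\delta(n+r_1,\ldots,n+r_m)-\left(1-\frac1{k^{m-1}}\right)N.$$

For $m=2$ and prime $k$, it is shown in~\cite[Theorem~3.1]{GSS09} that generalized Rudin-Shapiro sequences satisfy
\begin{equation}\label{old}
\Delta_{\vr}(N)=O_k\left(r\log\frac Nr+r_2\right),\qquad r=r_2-r_1.
\end{equation}
A weaker estimate is given there for squarefree $k$. Tahay~\cite{Ta20} extended~\eqref{old} to prime powers and obtained a power saving for all $k$. Marcovici, Stoll and Tahay~\cite{MST20} used a single difference matrix to get $O(r\log N)$, for $r_1=0$, regardless of the factorization of $k$. These are the best results known to us. All of them concern $m=2$, grow with $N$, and are linear in $r$.

In this paper we show that over every alphabet there is a word with
$$\Delta_{\vr}(N)=O_k\left(\sqrt r\,\log^A(2r)\right)$$
for all $N$ and all $r_1<r_2$, where $A$ is an absolute constant (Theorem~\ref{main}). The bound does not depend on $N$, and the exponent $1/2$ is best possible. We also obtain bounds independent of $N$ for every order $m$. Over two symbols they determine the optimal exponent for $m\leq5$, which jumps from $1/2$ to $2$ at $m=4$. Our words come from a probabilistic argument and are not explicit. No automatic sequence can reach the new bound.

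Bounds independent of the length, for infinitely many linear constraints at once, go back to Beck~\cite{Be81}. The closest analogue of our main result is the theorem of Alexeev, Putterman, Sawhney, Sellke and Valiant~\cite{APSSV26} that some real sequence $(y_n)$ satisfies $\sup_N|\sum_{n<N}e^{2\pi\mathrm{i}ry_n}|\ll\sqrt{r\log 2r}$ for all $r\geq1$. Our construction is different from theirs. It borrows two ideas from vector balancing: biasing future choices against the accumulated error, as in~\cite{ALS21}, and working with a centered, concentrated distribution on good choices, as in~\cite{DGLN19}.

Sums over $n<N$ start at $0$, and $\ex(z)=e^{2\pi\mathrm{i}z}$. Sections~\ref{s2} and~\ref{s3} contain the statements of the lower and the upper bounds, respectively. The lower bounds are proved in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} reduces the upper bounds to one proposition, whose proof occupies Section~\ref{s7}.

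\section{General lower bounds for the error term}\label{s2}

As in~\cite{GSS09}, call $\vr$ \textit{normalized} if $r_1=0$. Put
$$\Err_m(R)=\sup\left\{|\Delta_{\vr}(N)|:\ N\geq0,\ \vr\text{ normalized},\ r_m\leq R\right\}\in[0,\infty].$$
By taking differences, $|\Delta_{\vr}(N)|\leq2\Err_m(R)$ for every $\vr$ with $r_m-r_1\leq R$.

\begin{thm}\label{low1}
Let $k,m\geq2$. Every infinite word over $\Sigma$ satisfies, for all large $R$,
$$\Err_m(R)\gg_{k,m}R^{\lfloor m/2\rfloor/2}.$$
\end{thm}

The proof adapts the double counting of Welch~\cite{We74}. Bounds of this kind for finite binary words are due to Alon et al.~\cite{AKMMR06} and Schmidt~\cite{Sc14}. Our second bound has a different source. If the correlations of order four take their random values, then those of order two are forced to fluctuate.

\begin{thm}\label{low2}
Let $k=2$ and $m\in\{4,5\}$. If $\Err_m(R)$ is finite for every $R$, then $\Err_m(R)\gg R^2$ for all large $R$.
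\end{thm}

Automatic sequences have $O(\ell)$ factors of length $\ell$~\cite[Chapter~10]{AS03}. Hence the next observation shows that the exponent of $r$ in~\eqref{old} cannot be lowered for the sequences to which~\eqref{old} refers.

\begin{prop}
If $x$ has at most $K\ell$ factors of length $\ell$ for every $\ell\geq1$, then $\Err_2(R)\geq\lfloor R/K\rfloor/4$.
\end{prop}

\begin{proof}
Let $\ell=\lfloor R/K\rfloor\geq1$. Two of the factors of length $\ell$ starting at $0,\ldots,R$ coincide, say those at $n$ and $n+r$. Then $\Delta_{(0,r)}(n)-\Delta_{(0,r)}(n+\ell)=(1-1/k)\ell\geq\ell/2$.
\end{proof}

\section{Sequences with bounded error term}\label{s3}

Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $A$ with the following property. For every $k\geq2$ there is an infinite word $x$ over $\Sigma$ such that, for all $N\geq0$ and $0\leq r_1<r_2$,
$$\sum_{n<N}\delta(n+r_1,n+r_2)=\left(1-\frac1k\right)N+O_k\left(\sqrt r\,\log^A(2r)\right),\qquad r=r_2-r_1.$$
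More generally, if $\Sigma$ is given any group structure, then each $g\in\Sigma$ occurs as $x_{n+r_1}^{-1}x_{n+r_2}$ for $N/k+O_k(\sqrt r\log^A(2r))$ values of $n<N$.
\end{thm}

The second assertion concerns the quantity estimated in~\cite{MST20}. The range $r_2=o(N)$ of~\cite[Corollary~3.2]{GSS09} is enlarged as follows.

\begin{cor}
For the word of Theorem~\ref{main} we have $\sum_{n<N}\delta(n+r_1,n+r_2)\sim(1-1/k)N$, uniformly for all $r_1\geq0$ and $0<r_2-r_1\leq N^2/(\log N)^{2A+1}$.
\end{cor}

The same method applies to correlations of higher order.

\begin{thm}\label{higher}
For all $k\geq2$ and $m\geq3$ there is an infinite word over $\Sigma$ with
$$\Err_m(R)\ll_{k,m}R^{m/2}\log^{A_m}(2R),$$
where $A_m$ depends only on $m$. If $k=2$ and $m$ is odd, the exponent $m/2$ can be replaced by $(m-1)/2$, and by $1/2$ when $m=3$.
\end{thm}

Let $\vartheta(k,m)$ be the infimum of all $\vartheta$ such that some word over $\Sigma$ has $\Err_m(R)\ll R^\vartheta$. The four theorems combine to give

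\begin{cor}
For all $k,m\geq2$ we have $\frac12\lfloor m/2\rfloor\leq\vartheta(k,m)\leq m/2$. Moreover,
$$\vartheta(k,2)=\vartheta(2,3)=\frac12,\qquad \vartheta(2,4)=\vartheta(2,5)=2.$$
\end{cor}

We do not determine $\vartheta(k,m)$ in the remaining cases, nor the correct power of the logarithm. Theorem~\ref{main} with $A=0$ would give binary words of length $n$ with all nontrivial aperiodic autocorrelations $O(\sqrt n)$. This is a well-known conjecture (see~\cite{Me15}), which to our knowledge is open.

\section{Proof of Theorem~\ref{low1}}\label{s4}

Put $h=2\lfloor m/2\rfloor$, $\Err=\Err_m(R)$ and $N=\lfloor cR^{h/2}\rfloor$, where $c>0$ is a small constant. We show that $\Err\gg\sqrt N$, so we may assume $\Err\leq N/20$. For an $m$-element set $V\subseteq\{0,\ldots,R\}$, let $\chi_V(n)$ be $1$ if $x$ is constant on $n+V$ and $0$ otherwise. Then
\begin{equation}\label{chi}
\Big|\sum_{n<N}\chi_V(n)-k^{1-m}N\Big|\leq2\Err.
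\end{equation}
Let $p_a(n)$ be the frequency of the symbol $a$ in $x_n\cdots x_{n+R}$. Averaging~\eqref{chi} over $V$ gives
$$\frac1N\sum_{n<N}\sum_ap_a(n)^m\leq\frac12+\frac1{10}+O(1/R)\leq\frac23.$$
Thus $\max_ap_a(n)^m\leq3/4$ for at least $N/9$ values of $n$. For these, $\sum_ap_a(n)^2(1-p_a(n))\gg1$.

Let $s=\lfloor R/2\rfloor$, choose distinct $w,u_1,v_1,\ldots,u_s,v_s\in\{0,\ldots,R\}$, and put
$$z_{a,i}(n)=\one[x_{n+u_i}=a]-\one[x_{n+v_i}=a].$$
Let $d(n)$ count the $i$ with $z_{a,i}(n)\neq0$ for $a=x_{n+w}$. If the choice is random, then $d(n)$ has mean $2s\sum_ap_a(n)^2(1-p_a(n))+O(1)$. We can therefore fix a choice with $\sum_{n<N}d(n)\gg NR$. Since $d(n)\leq R$, it follows that $\sum_{n<N}\binom{d(n)}h\gg NR^h$.

Put $y_a(n)=1$ if $m$ is even, and $y_a(n)=\one[x_{n+w}=a]$ if $m$ is odd. For $I\subseteq\{1,\ldots,s\}$ with $|I|=h$, let
$$D_I=\sum_{n<N}\sum_ay_a(n)\prod_{i\in I}z_{a,i}(n).$$
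Expanding the product gives $2^h$ sums as in~\eqref{chi}, half of them with each sign. Hence $|D_I|\leq2^{h+1}\Err$. On the other hand, if $e_h$ is the elementary symmetric polynomial of degree $h$, then
\begin{equation}\label{welch}
\sum_ID_I^2=\sum_{n,n'<N}\sum_{a,b}y_a(n)y_b(n')\,e_h\big((z_{a,i}(n)z_{b,i}(n'))_{i\leq s}\big).
\end{equation}

Let $z\in\{0,\pm1\}^s$. Its odd power sums all equal $\sigma=\sum z_i$, and its even ones equal $\pi=\sum z_i^2\leq R$. By Newton's identities, $e_h(z)-\sigma^h/h!$ is a fixed linear combination of terms $\sigma^i\pi^l$ with $i<h$ and $i+2l\leq h$. As $h$ is even, $e_h(z)\geq0$ once $|\sigma|$ exceeds a large multiple of $\sqrt R$. Otherwise $e_h(z)=O(R^{h/2})$. So every term of~\eqref{welch} is at least $-O(R^{h/2})$. The term with $n=n'$ and $a=b=x_{n+w}$ equals $\binom{d(n)}h$. Consequently
$$R^h\Err^2\geq c_1NR^h-c_2N^2R^{h/2},$$
with $c_1,c_2>0$ depending only on $k$ and $m$. Taking $c=c_1/(2c_2)$ finishes the proof. \qed

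\section{Proof of Theorem~\ref{low2}}\label{s5}

Write the symbols as $\xi_n=\pm1$, and let $\xi_U=\prod_{u\in U}\xi_u$. The indicator that $\xi$ is constant on an $m$-element set $W$ equals $2^{1-m}\sum\xi_U$, summed over the subsets $U\subseteq W$ of even size. For $|V|=4$ put
$$F_V=\xi_V+\kappa\sum_{U\subset V,\ |U|=2}\xi_U,$$
where $\kappa=1$ if $m=4$ and $\kappa=1/3$ if $m=5$. We claim that for every interval $I$, all $R\geq8$ and all $V\subseteq\{0,\ldots,R\}$,
\begin{equation}\label{FV}
\sum_{n\in I}F_{n+V}=O(\Err_m(R)).
\end{equation}
For $m=4$ this is immediate. For $m=5$ the indicator is $(1+\sum_{V\subset W}F_V)/16$. The inclusion matrix of the $4$-subsets against the $5$-subsets of a $9$-element set is invertible~\cite{Go66}, and~\eqref{FV} follows.

Now replace $\xi$ by a stationary random sequence whose law is a limit point of the empirical measures of the shifts of $x$. Every block of positive probability occurs in $x$, so~\eqref{FV} holds almost surely. In particular $\EE F_V=0$ for all $V$.

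Let $\bar\xi=K^{-1}\sum_{i<K}\xi_i$. Averaging over $V\subseteq\{0,\ldots,K-1\}$ gives $\EE\bar\xi^4+6\kappa\EE\bar\xi^2=O(1/K)$. Next fix two elements of $V$, average over the other two, and let $K\to\infty$. This gives $\EE\xi_U=0$ for $|U|=2$, and hence also for $|U|=4$. Therefore the sums $Y_a=\sum_{n<N}\xi_n\xi_{n+a}$, $a\geq1$, satisfy
\begin{equation}\label{orth}
\EE Y_aY_{a'}=N\cdot\one[a=a'].
\end{equation}

Put $\ell=\lfloor R/4\rfloor$, $\Err=\Err_m(R)+R$ and $M^2=(4\ell)^{-1}\sum_{1\leq a\leq4\ell}Y_a^2$, so that $\EE M^2=N$. For $U\subseteq\{0,\ldots,4\ell-1\}$ let $T_U=\sum_{n<N}\xi_{n+U}$. By~\eqref{FV},
\begin{equation}\label{TU}
T_{\{u,v\}}=Y_{|u-v|}+O(\Err),\qquad T_V=-\kappa\sum_{\{u,v\}\subset V}Y_{|u-v|}+O(\Err)\quad(|V|=4).
\end{equation}
We estimate $Z=\sum_{n<N}Q_nB_n$ in two ways, where
$$Q_n=\sum_{0\leq i<\ell}\ \sum_{1\leq a\leq\ell}Y_a\xi_{n+i}\xi_{n+i+a},\qquad B_n=\sum_{2\ell\leq b<3\ell}\ \sum_{3\ell\leq b'<4\ell}\xi_{n+b}\xi_{n+b'}.$$
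First, $Z$ is a sum of $\ell^4$ terms $Y_aT_{\{i,i+a,b,b'\}}$. By~\eqref{orth} and~\eqref{TU},
\begin{equation}\label{Zlow}
-\EE Z\geq\kappa\ell^4N-O(\ell^4\Err\sqrt N).
\end{equation}

Second, expand $\sum_nQ_n^2$ as a sum over $(i,a,i',a')$. The terms with $(i,a)=(i',a')$ contribute $O(\ell^2M^2N)$. Every other term is $Y_aY_{a'}T_U$ with $|U|\in\{2,4\}$. For fixed $a,a'$, the sum of these $|T_U|$ over $i,i'$ is $O(\ell^2(\Err+M+|Y_a|+|Y_{a'}|))$, by~\eqref{TU} and $\sum_{a\leq4\ell}|Y_a|\leq4\ell M$. Thus
$$\sum_{n<N}Q_n^2\ll M^2(\ell^2N+\ell^4\Err+\ell^4M).$$
In the same way, $\sum_{n<N}B_n^2=\ell^2N+\Lambda+O(\ell^4\Err)$, where $\Lambda$ is a linear combination of $Y_1,\ldots,Y_{4\ell}$ with deterministic coefficients $O(\ell^3)$. By~\eqref{orth}, $\EE\Lambda^2\ll\ell^7N$. For $0<\varepsilon<1$ the Cauchy-Schwarz inequality yields
$$|Z|\ll\varepsilon\ell^4M^2+\varepsilon^{-1}M(\ell^2N+\ell^4\Err+|\Lambda|),$$
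and therefore
$$\EE|Z|\ll\varepsilon\ell^4N+\varepsilon^{-1}\left(\ell^2N^{3/2}+\ell^4\Err\sqrt N+\ell^{7/2}N\right).$$
Fix a small $\varepsilon$ and compare with~\eqref{Zlow}. We obtain
$$1\ll\frac{\sqrt N}{\ell^2}+\frac{\Err}{\sqrt N}+\frac1{\sqrt\ell}.$$
For $N=\lfloor c\ell^4\rfloor$, with $c$ small and $R$ large, this gives $\Err\gg R^2$, and hence $\Err_m(R)\gg R^2$. \qed

\section{Proof of Theorems~\ref{main} and~\ref{higher}}\label{s6}

Choose $\phi:\Sigma\to\mathbb R^{k-1}$ so that the $k\times k$ matrix with rows $k^{-1/2}(1,\phi(a))$ is orthogonal. Then
$$\sum_a\phi(a)=0,\qquad\sum_a\phi(a)\phi(a)^T=kI,\qquad1+\langle\phi(a),\phi(b)\rangle=k\cdot\one[a=b].$$
Put $X_n=\phi(x_n)$ for $n\geq0$ and $X_n=0$ for $n<0$. We denote the coordinates of $X_n$ by $X_{n,\alpha}$. In each of the following two cases we define a number $\nu$, a set of \textit{types} $t$ with \textit{ranges} $\ell(t)$, and polynomials $f_{t,n}$.
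\begin{itemize}
\item[(I)] Here $m=2$ and $\nu=1$. A type is a triple $t=(r,\alpha,\beta)$ with $r\geq1$. We put $\ell(t)=r$ and $f_{t,n}=X_{n-r,\alpha}X_{n,\beta}$.
\item[(II)] Here $m\geq3$ and $\nu=m$. We are given a polynomial $F$ of degree exactly $m$ in $m$ vector variables, affine in each, with $F(0)=0$. A type is a normalized vector $t=\vr$. We put $\ell(t)=r_m$ and $f_{t,n}=F(X_{n-r_m+r_1},X_{n-r_m+r_2},\ldots,X_n)$.
\end{itemize}

\begin{prop}\label{key}
In both cases there is an infinite word over $\Sigma$ such that, for all $t$ and $N$,
$$S_t(N):=\sum_{n<N}f_{t,n}\ll\ell(t)^{\nu/2}\log^A(2\ell(t)).$$
Here $A$ depends only on $m$, and the implied constant only on $k$, $m$ and $F$.
\end{prop}

We deduce the two theorems. A function on $\Sigma^2$ whose row and column sums vanish is a bilinear form in $\phi(a)$ and $\phi(b)$. This applies to $\one[a^{-1}b=g]-1/k$. Its sum along $(x_{n+r_1},x_{n+r_2})$, $n<N$, is thus a linear combination of the differences $S_t(N+r_2)-S_t(r_2)$ with $\ell(t)=r_2-r_1$. So Case~(I) gives Theorem~\ref{main}.

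For $m\geq3$ we have
$$1-\delta(n_1,\ldots,n_m)=k^{-m}\sum_a\prod_{l=1}^m\big(1+\langle\phi(a),X_{n_l}\rangle\big)=k^{1-m}+F(X_{n_1},\ldots,X_{n_m}),$$
which defines $F$. At $(\phi(0),\ldots,\phi(0))$ the part of $F$ of degree $m$ takes the value $k^{-m}((k-1)^m+(k-1)(-1)^m)$. This is nonzero unless $k=2$ and $m$ is odd. Outside that case, Case~(II) gives Theorem~\ref{higher}.

Finally let $k=2$ and let $m$ be odd. Define
$$F'(X_1,\ldots,X_{m-1})=\sum_U\frac1{m-|U|}\prod_{l\in U}X_l,$$
where $U$ runs over the nonempty subsets of $\{1,\ldots,m-1\}$ of even size. Then $2^{m-1}F$ is the sum of the $m$ copies of $F'$ obtained by omitting one variable. We apply Proposition~\ref{key} to $F'$, with $m-1$ in place of $m$. For $m=3$ we have $F'=X_1X_2$, which is Case~(I). \qed

\section{Proof of Proposition~\ref{key}}\label{s7}

Each type is assigned to one dyadic scale. On every block of that scale we perturb the means of the symbols by a small random array, whose correlations cancel at least half of the error accumulated so far. We then discard the rare outcomes in which some estimate fails. Discarding could bias the larger scales, so we reweight the remaining outcomes to restore \emph{exactly} the moments on which those scales rely.

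All probability spaces below are finite, and $\|\cdot\|_q$ is the $L^q$ norm.

\medskip\noindent\textbf{Step 1: Auxiliary results.}
We use two known inequalities, valid for $q\geq2$. Bonami's inequality~\cite[Theorem~9.21]{OD14} states that a polynomial $y$ of degree at most $d$ in independent uniform signs satisfies
\begin{equation}\label{bonami}
\|y\|_q\leq(q-1)^{d/2}\|y\|_2.
\end{equation}
By~\cite[Proposition~2.1]{Ri09}, if $a\in\mathbb R$ and $\EE y=0$, then
\begin{equation}\label{rio}
\|a+y\|_q^2\leq a^2+(q-1)\|y\|_q^2.
\end{equation}
The next lemma is the usual tensorization argument for such inequalities.

\begin{lem}\label{tensor}
Let $q\geq2$, and let $Z^1,\ldots,Z^s$ be random vectors whose coordinates carry weights $w_u>0$. Suppose that for each $i$, conditionally on $Z^1,\ldots,Z^{i-1}$,
$$\Big\|a+\sum_uh_uZ^i_u\Big\|_q^2\leq a^2+\sum_uw_uh_u^2\qquad\text{for all real }a,\ h_u.$$
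Then every polynomial $P=\sum_Ua_U\prod_{u\in U}Z_u$ that is affine in each $Z^i$ satisfies
$$\|P\|_q^2\leq\sum_Ua_U^2\prod_{u\in U}w_u.$$
For $q=2$ the same holds with both inequalities reversed.
\end{lem}

\begin{proof}
Write $P=P_0+\sum_uZ^s_uP_u$, where $P_0$ and the $P_u$ do not involve $Z^s$. Conditioning and the triangle inequality give
$$\|P\|_q^2\leq\Big\|P_0^2+\sum_uw_uP_u^2\Big\|_{q/2}\leq\|P_0\|_q^2+\sum_uw_u\|P_u\|_q^2.$$
Now use induction on $s$. For $q=2$ the second inequality is an equality, which gives the last assertion.
\end{proof}

\begin{lem}\label{reweight}
For every $K\geq1$ there is $c>0$ with the following property. Let $Z$ be a random vector with $\EE Z=0$ such that $\|\langle h,Z\rangle\|_2\geq K^{-1}$ and $\|\langle h,Z\rangle\|_4\leq K$ for all unit vectors $h$. Let $0<\eta\leq1$, let $\cA$ be an event with $\Pr(\cA^c)\leq c\eta^2$, and let $v$ be a vector of length at most $c\eta$. Then there is a random variable $\rho$ with
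$$(1-\eta)\one_{\cA}\leq\rho\leq(1+\eta)\one_{\cA},\qquad\EE\rho=1,\qquad\EE\rho Z=v.$$
\end{lem}

\begin{proof}
As $\rho$ varies subject to the first two conditions, the vectors $\EE\rho Z$ form a compact convex set. By separation, it suffices to find for each unit vector $h$ such a $\rho$ with $\EE\rho y\geq c\eta$, where $y=\langle h,Z\rangle$. H\"older's inequality gives $\EE|y|\geq\|y\|_2^3/\|y\|_4^2\geq K^{-5}$. Take
$$\rho=\omega^{-1}\one_{\cA}\left(1+\tfrac\eta4\operatorname{sgn}y\right),$$
with $\omega$ chosen so that $\EE\rho=1$. For $c\leq1/12$ we have $1-\eta/3\leq\omega\leq1+\eta/4$, so $\rho$ obeys the required bounds. Moreover,
$$\omega\,\EE\rho y\geq\frac\eta4\EE|y|-2\EE\one_{\cA^c}|y|\geq\eta\left(\frac1{4K^5}-2K\sqrt c\right),$$
which is enough when $c$ is small.
\end{proof}

\medskip\noindent\textbf{Step 2: The induction hypothesis.}
Put
$$D=2m^2+1,\qquad H=mD,\qquad B=4H+4+2m(m^2+4).$$
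The letter $C$ denotes constants depending only on $k$, $m$ and $F$. We take $j_0$ large in terms of these constants, and we use without comment inequalities that hold for all large $j$. Put $R_{j_0}=0$, and for $j>j_0$ let
$$R_j=\left\lfloor(2^jj^{-B})^{1/\nu}\right\rfloor,\qquad b_j=j^{2H+1}2^{j/2}.$$
When $j$ is understood we write $L=2^j$ and $\tau=j^{-m^2-4}$. The choice of $B$ gives
\begin{equation}\label{room}
R_j^{\nu/2}b_j/L\leq\tau^m/j.
\end{equation}

A type $t$ has \textit{level} $j$ if $R_{j-1}<\ell(t)\leq R_j$. For a vector $s=(s_t)$ indexed by the types of level $j$, put $\|s\|=\max_t|s_t|$ in Case~(II). In Case~(I) put
$$\|s\|=\max\Big\{\max_t|s_t|,\ \ R_j^{-1/2}\max_{\alpha,\beta}\max_{\theta\in L^{-1}\mathbb Z}\Big|\sum_rs_{(r,\alpha,\beta)}\ex(r\theta)\Big|\Big\}.$$
A \textit{$j$-block} is an interval of integers $J=[N_0,N_1)$, where $N_0\geq0$ is a multiple of $L$ and $N_1=N_0+L$.

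\begin{defn}
For $j>j_0$, the $j$-block $J$ is \textit{good} for a word if the following hold, with $t$ running over the types of level $j$:
\begin{itemize}
\item[(a)] $\|(S_t(N_1))_t\|\leq b_j$;
\item[(b)] $|S_t(N)|\leq3b_j$ for $N_0\leq N\leq N_1$;
\item[(c)] in Case~(I), $|\sum_{n\in I}X_{n,\alpha}\ex(n\theta)|\leq8j^H\sqrt L$ for all intervals $I\subseteq J$, all $\theta\in L^{-1}\mathbb Z$ and all $\alpha$.
\end{itemize}
A finite word is \textit{$j$-good} if its length is a multiple of $2^j$ and all the $i$-blocks it covers, $j_0<i\leq j$, are good.
\end{defn}

A \textit{field} on $J$ is a real array $y=(y_{n,\alpha})_{n\in J,\,1\leq\alpha<k}$. A \textit{monomial} is a product $y_U=\prod_{(n,\alpha)\in U}y_{n,\alpha}$ of at most $m$ entries with distinct positions $n$. It is \textit{$j$-free} if its degree is less than $m$, or if two of its positions differ by more than $R_j$. Divisors of $j$-free monomials are $j$-free.

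From now on a \textit{polynomial} is a real linear combination $P=\sum a_Uy_U$ of monomials, and $|P|^2=\sum a_U^2$. We call $P$ $j$-free if all its monomials are. Note that
\begin{equation}\label{taylor}
P(y+z)=\sum_Uz_U\,\partial_UP(y),\qquad\sum_U|\partial_UP|^2\leq2^m|P|^2.
\end{equation}

\begin{defn}
A random field $Y$ is \textit{$(j,\lambda)$-regular} if for every $j$-free polynomial $P=\sum a_Uy_U$ and every $q\geq2$,
\begin{equation}\label{reg}
\|P(Y)\|_2^2\geq\sum_U\lambda^{-|U|}a_U^2,\qquad\|P(Y)\|_q^2\leq\sum_U(\lambda q^D)^{|U|}a_U^2.
\end{equation}
\end{defn}

Taking $P=1+\varepsilon y_U$ and letting $\varepsilon\to0$ from both sides, we see that $\EE Y_U=0$ for every nonconstant $j$-free monomial. Put
$$\lambda_{j_0}=4k,\qquad\lambda_j=(\lambda_{j-1}+j^{-2})(1-j^{-2})^{-2},$$
so that $\lambda_j\leq5k$ for all $j$.

The \textit{test polynomials} of a $j$-block $J$, $j>j_0$, are the sums
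$$P_{t,N}=\sum_{N_0+\ell(t)\leq n<N}f_{t,n}\qquad(t\text{ of level }j,\ N_0\leq N\leq N_1).$$
In Case~(I) we also include the real and imaginary parts of
\begin{equation}\label{tests}
\sum_r\ex(r\theta)P_{(r,\alpha,\beta),N_1}\qquad\text{and}\qquad\sum_{n\in I}\ex(n\theta)X_{n,\alpha},
\end{equation}
with $r$ of level $j$ and $I$, $\theta$ as in~(c). Test polynomials involve only positions in $J$, have no constant term, and are $(j-1)$-free. For fixed $t$, a monomial occurs in at most $m$ of the $f_{t,n}$, so $|P_{t,N}|\leq C\sqrt L$. The polynomials from~\eqref{tests} have norm at most $\sqrt{R_jL}$ and $\sqrt L$, respectively.

To control the terms that cross the left end of a block, we will not perturb the first few positions of any block. Let
$$T_j=\{n\geq0:\ n\bmod2^i\geq R_i\ \text{ for all }j_0<i\leq j\}.$$
The density $d$ of $T_j$ in any $j$-block satisfies $1-d\leq\sum_{i>j_0}i^{-B}\leq1/(4m)$. Put $\varepsilon_j=\sum_{i>j}i^{-2}\leq1/j$.

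\begin{defn}
A field $\mu$ on a $j$-block $J$ is \textit{$j$-admissible} if it vanishes outside $T_j$, its entries have modulus at most $\varepsilon_j$, and
$$|P(\mu+\cdot)|\leq e^{\varepsilon_j}|P|$$
for every test polynomial $P$ of every $i$-block contained in $J$, $j_0<i\leq j$.
\end{defn}

We shall prove the following by induction on $j$.

\begin{lem}\label{induct}
Let $j\geq j_0$, let $w$ be a $j$-good word, possibly empty, and let $J$ be the $j$-block that follows it. For every $j$-admissible field $\mu$ on $J$ there is a random extension of $w$ to $J$ which is always $j$-good, and for which $X-\mu$ is $(j,\lambda_j)$-regular on $J$.
\end{lem}

This implies the proposition. With $w$ empty and $\mu=0$ we get a $j$-good word of length $2^j$ for every $j$. Its prefix of length $2^i$ is $i$-good for $j_0\leq i\leq j$. By K\"onig's lemma there is an infinite word all of whose blocks are good. If $t$ has level $j$, then $|S_t(N)|\leq3b_j$ for all $N$. For $j>j_0+1$ we have $\ell(t)^\nu>2^{j-1}j^{-B}$. Hence, for all levels,
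$$b_j\ll\ell(t)^{\nu/2}\log^{2H+1+B/2}(2\ell(t)).$$

\medskip\noindent\textbf{Step 3: The correcting field.}
In Case~(I) we call $f_{t,n}$ its own \textit{leading monomial}. In Case~(II) we fix a monomial of degree $m$ that has coefficient $\kappa\neq0$ in $F$, and call the corresponding monomial of $f_{t,n}$ leading. A leading monomial determines $t$ and $n$.

\begin{lem}\label{corrector}
Let $J$ be a $j$-block, $j>j_0$, and let $\|s\|\leq b_j$. There is a random field $G$ on $J$, vanishing outside $T_j$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\EE G_U=0$ for every nonconstant monomial, except for leading monomials of types of level $j$.
\item[\rm(ii)] $\|P(G)-\EE P(G)\|_q\leq C\tau q^{m^2}|P-P(0)|$ for every polynomial $P$ and every $q\geq2$.
\item[\rm(iii)] $|\EE P_{t,N}(G)|\leq|s_t|$ for all $t$ and $N$, and $\|(s_t+\EE P_{t,N_1}(G))_t\|\leq b_j/2$.
\end{itemize}
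\end{lem}

\begin{proof}
\textit{Case (I).} Identify $J$ with $\mathbb Z/L\mathbb Z$. Define square matrices of size $k-1$ by $c(0)=\tau^2I$ and, for $R_{j-1}<r\leq R_j$,
$$c(r)=-L^{-1}(s_{(r,\alpha,\beta)})_{\alpha,\beta},\qquad c(-r)=c(r)^T.$$
Put $c(r)=0$ for all other residues. The block circulant matrix $\Gamma=(c(n'-n))_{n,n'}$ is symmetric. Its eigenvalues are those of the Hermitian matrices $\sum_rc(r)\ex(r\theta)$, $\theta\in L^{-1}\mathbb Z$. By~\eqref{room}, these matrices differ from $\tau^2I$ in operator norm by at most $2kR_j^{1/2}b_j/L\leq\tau^2$. So the eigenvalues of $\Gamma$ lie in $[0,2\tau^2]$.

Let $\gamma$ be a vector of independent uniform signs, and let $G$ be $\Gamma^{1/2}\gamma$ with the entries outside $T_j$ replaced by $0$. A pair at cyclic distance at most $R_j$ that wraps around the end of $J$ contains one of the first $R_j$ positions, and these lie outside $T_j$. This gives~(i).

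We have $G=M\gamma$, where $M$ has operator norm at most $\sqrt2\tau$. Write $P(y)-P(0)=\langle a,y\rangle+\langle y,Ky\rangle$ with $K$ symmetric. The variance of $P(G)$ is at most $|M^Ta|^2+2|M^TKM|^2$, where matrices carry the Frobenius norm. This is at most $C\tau^2|P-P(0)|^2$, so~\eqref{bonami} gives~(ii).

Next, $\EE P_{t,N}(G)$ is $-s_t/L$ times the number of $n<N$ with $n-r,n\in J\cap T_j$. This proves the first part of~(iii). For $N=N_1$ it equals $-\sigma(r)s_t$, where
$$\sigma(r)=\sum_{\theta\in L^{-1}\mathbb Z/\mathbb Z}\omega_\theta\,\ex(r\theta),\qquad\omega_\theta=\Big|\frac1L\sum_{n\in J\cap T_j}\ex(n\theta)\Big|^2.$$
Here $\omega_0=d^2$ and $\sum\omega_\theta=d$. So $1-\sigma(r)$ is a linear combination of the characters $\ex(r\theta)$ with coefficients of total modulus $1+d-2d^2\leq3(1-d)\leq1/2$. Multiplication by such a character preserves $\|\cdot\|$, and the second part of~(iii) follows.

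\smallskip
\textit{Case (II).} Cut $J$ into windows whose length is a power of $2$ between $4R_j$ and $8R_j$. Call $n$ \textit{active} for $t$ if the $m$ positions of $f_{t,n}$ lie in $T_j$ and in a single window. The number $K_t$ of active $n$ is at least $L-L/4-m(1-d)L\geq L/2$.

On one window take a field $\zeta$ of independent uniform signs, and let $Z$ be the vector of its nonconstant monomials. These are orthonormal. Let $v$ have the entry $-s_t/(\kappa\tau^mK_t)$ at the leading monomial of $f_{t,n}$, whenever $t$ has level $j$ and $n$ is active for $t$ in this window. Let all other entries be $0$. There are at most $8R_j^m$ nonzero entries, so $|v|\leq C/j$ by~\eqref{room}. By~\eqref{bonami} and Lemma~\ref{reweight} with $\eta=1$, we can change the law of $\zeta$ by a density at most $2$ so that $\EE Z=v$.

Do this independently on all windows, and put $G=\tau\zeta$ on $T_j$ and $G=0$ elsewhere. A monomial that meets several windows has degree less than $m$ in each, and so has mean zero. This gives~(i). Also $\EE P_{t,N}(G)$ is $-s_t/K_t$ times the number of active $n<N$, which gives~(iii).

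Under the new law, \eqref{bonami} yields $\|\langle h,Z-\EE Z\rangle\|_q\leq3q^{m/2}|h|$. By~\eqref{rio}, Lemma~\ref{tensor} applies to the vectors $Z-\EE Z$ of the windows, with weights $9q^{m+1}$. Each $G_U-\EE G_U$ is either $0$, or $\tau^{|U|}$ times a product of at most $m$ coordinates of these vectors, taken from different windows. Since $m(m+1)/2\leq m^2$, we obtain~(ii).
\end{proof}

\medskip\noindent\textbf{Step 4: Proof of Lemma~\ref{induct}.}
For $j=j_0$ there is no goodness condition. Choose the symbols independently, with
$$\Pr(x_n=a)=\frac{1+\langle\phi(a),\mu_n\rangle}k\geq\frac1{2k}.$$
Then $X_n-\mu_n$ has mean zero and length at most $2\sqrt k$, and its covariance matrix is at least $I/2$. By~\eqref{rio} and Lemma~\ref{tensor}, $X-\mu$ is $(j_0,4k)$-regular.

Now let $j>j_0$, and write $\lambda=\lambda_{j-1}$. The vector $s=(S_t(N_0))_t$ of level $j$ satisfies $\|s\|\leq b_j$, by~(a) for the preceding block or because $w$ is empty. Let $G$ be the field given by Lemma~\ref{corrector}.

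Call $G$ \textit{acceptable} if $\mu+G$ is $(j-1)$-admissible on both halves of $J$. For acceptable $G$, apply the induction hypothesis with the field $\mu+G$, first to the left half and then to the right half. This gives a $(j-1)$-good extension of $w$, and we put $W=X-\mu-G$. Apply Lemma~\ref{tensor} to the vectors of nonconstant $(j-1)$-free monomials on the two halves. It shows that $W$ is $(j-1,\lambda)$-regular conditionally on $G$.

If $G$ is not acceptable, we produce no word. We then let $W$ be the image under $\phi$ of independent uniform symbols, which is also $(j-1,\lambda)$-regular. In either case put $Y=G+W$.

\smallskip
\textit{Regularity of $Y$.} Let $P=\sum a_Uy_U$ be $j$-free. By~(i), $\EE\partial_UP(G)=a_U$. By~(ii), \eqref{rio} and $C\tau^2\leq j^{-2m}$,
$$\|\partial_UP(G)\|_q^2\leq a_U^2+C\tau^2q^D\sum_{V\supsetneq U}a_V^2\leq\sum_{V\supseteq U}(j^{-2}q^D)^{|V\setminus U|}a_V^2.$$
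Conditioning on $G$ and using~\eqref{taylor}, we get
\begin{align*}
\|P(Y)\|_q^2&\leq\sum_U(\lambda q^D)^{|U|}\|\partial_UP(G)\|_q^2\leq\sum_V\big((\lambda+j^{-2})q^D\big)^{|V|}a_V^2,\\
\|P(Y)\|_2^2&\geq\sum_U\lambda^{-|U|}\|\partial_UP(G)\|_2^2\geq\sum_U\lambda^{-|U|}a_U^2.
\end{align*}
Thus $Y$ is $(j,\lambda+j^{-2})$-regular.

\smallskip
\textit{The probability of acceptance.} We use Markov's inequality in the form
\begin{equation}\label{markov}
\Pr(|y|>j\|y\|_j)\leq j^{-j}.
\end{equation}
It will be applied to at most $C^j$ random variables in all. By~(ii), each entry of $G$ has modulus at most $Cj^{-3}\leq j^{-2}$, except with probability $j^{-j}$.

Let $P$ be a test polynomial of an $i$-block in $J$ with $i<j$, and put $\tilde P=P(\mu+\cdot)$. It contains no leading monomial of level $j$. Hence the coefficient $\partial_U\tilde P(G)$ of $P(\mu+G+\cdot)$ has as its mean the corresponding coefficient of $\tilde P$. Except with probability $j^{-j}$, it deviates from this mean by at most $Cj^{-3}|\partial_U\tilde P|$. If none of these exceptions occurs, then by~\eqref{taylor},
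$$|P(\mu+G+\cdot)|\leq(1+j^{-2})|\tilde P|\leq e^{\varepsilon_{j-1}}|P|.$$
Since $T_j\subseteq T_{j-1}$, the field $G$ is acceptable with probability at least $1-C^jj^{-j}$.

\smallskip
\textit{Goodness of $J$.} Let $P$ be $(j-1)$-free. Conditioning on $G$ as before, we have
$$\|P(Y)-P(G)\|_q^2\leq(\lambda q^D)^m\sum_{U\neq\emptyset}\|\partial_UP(G)\|_q^2\leq Cq^{mD+2m^2}|P|^2.$$
In the last step we used~(i) and~(ii), noting that $\partial_UP$ has degree less than $m$. Now $mD/2+m^2\leq H-2$. So~(ii) and~\eqref{markov} show that, except with probability $j^{-j}$,
\begin{equation}\label{dev}
|P(Y)-\EE P(G)|\leq j^H|P|.
\end{equation}

The terms that cross the left end of $J$ are collected in
$$Q_{t,N}=\sum_{N_0\leq n<\min(N,\,N_0+\ell(t))}f_{t,n},$$
where the values at positions before $N_0$ are substituted from $w$. For $t$ of level $j$, this is a polynomial of degree less than $m$ in the first $R_j$ positions of $J$. There $\mu$ and $G$ vanish. We have $|Q_{t,N}|\leq C\sqrt{R_j}$ in Case~(I) and $|Q_{t,N}|\leq CR_j$ in Case~(II). In both cases $|Q_{t,N}|\leq C\sqrt L$.

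In Case~(I) we also consider the real and imaginary parts of $\sum_r\ex(r\theta)Q_{(r,\alpha,\beta),N_1}$. This linear form has at most $R_j$ coefficients. Up to a factor of modulus one, each of them is a sum as in~(c) for the preceding block, or is zero. So both parts have norm at most $8j^H\sqrt{R_jL}$.

Let $\cA$ be the event that $G$ is acceptable and that~\eqref{dev} holds for all these boundary polynomials, and for $P(\mu+\cdot)$ whenever $P$ is a test polynomial of $J$. Then $\Pr(\cA^c)\leq C^jj^{-j}$. On $\cA$ we have $X=\mu+Y$.

For a test polynomial $P$ of $J$, property~(i) gives $\EE P(\mu+G)=P(\mu)+\EE P(G)$. Admissibility gives $|P(\mu)|\leq|P(\mu+\cdot)|\leq2|P|$. Therefore, on $\cA$,
\begin{equation}\label{final}
|P(X)-\EE P(G)|\leq4j^H|P|,\qquad|Q(X)|\leq2j^H|Q|
\end{equation}
for all test polynomials $P$ of $J$ and all the boundary polynomials $Q$. The linear test polynomials have $\EE P(G)=0$, which proves~(c). Next,
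$$S_t(N)=s_t+P_{t,N}(X)+Q_{t,N}(X)=s_t+\EE P_{t,N}(G)+z_{t,N},$$
which defines $z_{t,N}$. By~\eqref{final} and the norm estimates above,
$$|z_{t,N}|\leq Cj^H\sqrt L\leq b_j,\qquad\|(z_{t,N_1})_t\|\leq Cj^{2H}\sqrt L\leq b_j/2.$$
Together with~(iii) this proves~(a) and~(b). So on $\cA$ the extended word is $j$-good.

\smallskip
\textit{Reweighting.} Let $Z$ be the vector of nonconstant $j$-free monomials of $Y$. By regularity, it satisfies the hypotheses of Lemma~\ref{reweight} with $K\leq C$. Apply that lemma with the event $\cA$, with $v=0$ and with $\eta=j^{-2}$. Under the law with density $\rho$, the extended word is always $j$-good and $Y=X-\mu$. It remains to check~\eqref{reg}.

Write a $j$-free polynomial as $P(Y)=a+y$, where $a$ is its constant term. Then $\EE y=\EE\rho y=0$. Put
$$u=\sum_{U\neq\emptyset}\big((\lambda+j^{-2})q^D\big)^{|U|}a_U^2.$$
By convexity, $|a+y|^q-|a|^q-q|a|^{q-2}ay\geq0$. Integrating this against $\rho\leq1+\eta$ gives
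\begin{align*}
\EE\rho|a+y|^q-|a|^q&\leq(1+\eta)\left(\EE|a+y|^q-|a|^q\right)\\
&\leq(1+\eta)\left((a^2+u)^{q/2}-|a|^q\right)\\
&\leq(a^2+(1+\eta)u)^{q/2}-|a|^q,
\end{align*}
where the last step uses the convexity of $z\mapsto z^{q/2}$. Since $(1+\eta)(\lambda+j^{-2})\leq\lambda_j$, this is the upper bound in~\eqref{reg}. Finally, regularity gives $\|y\|_4\leq C\|y\|_2$, so
$$\EE\rho(a+y)^2\geq a^2+(1-\eta)\left(\EE y^2-\Pr(\cA^c)^{1/2}\|y\|_4^2\right)\geq a^2+(1-\eta)^2\EE y^2.$$
By the definition of $\lambda_j$, this gives the lower bound in~\eqref{reg}. The proofs of Lemma~\ref{induct} and Proposition~\ref{key} are complete. \qed

{\small
\begin{thebibliography}{99}

\bibitem{APSSV26} B.~Alexeev, M.~Putterman, M.~Sawhney, M.~Sellke, G.~Valiant, Short proofs in combinatorics, probability and number theory II, arXiv:2604.06609.

\bibitem{AS03} J.-P.~Allouche, J.~Shallit, \textit{Automatic Sequences}, Cambridge University Press, 2003.

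\bibitem{AKMMR06} N.~Alon, Y.~Kohayakawa, C.~Mauduit, C.~G.~Moreira, V.~R\"odl, Measures of pseudorandomness for finite sequences: minimal values, \textit{Combin. Probab. Comput.} 15 (2006), 1--29.

\bibitem{ALS21} R.~Alweiss, Y.~P.~Liu, M.~Sawhney, Discrepancy minimization via a self-balancing walk, \textit{Proc. STOC 2021}, 14--20.

\bibitem{Be81} J.~Beck, Balancing families of integer sequences, \textit{Combinatorica} 1 (1981), 209--216.

\bibitem{DGLN19} D.~Dadush, S.~Garg, S.~Lovett, A.~Nikolov, Towards a constructive version of Banaszczyk's vector balancing theorem, \textit{Theory Comput.} 15 (2019), article 15.

\bibitem{Go66} D.~H.~Gottlieb, A certain class of incidence matrices, \textit{Proc. Amer. Math. Soc.} 17 (1966), 1233--1237.

\bibitem{GSS09} E.~Grant, J.~Shallit, T.~Stoll, Bounds for the discrete correlation of infinite sequences on $k$ symbols and generalized Rudin-Shapiro sequences, \textit{Acta Arith.} 140 (2009), 345--368.

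\bibitem{MST20} I.~Marcovici, T.~Stoll, P.-A.~Tahay, Discrete correlations of order 2 of generalised Rudin-Shapiro sequences: a combinatorial approach, arXiv:2006.13162.

\bibitem{MS97} C.~Mauduit, A.~S\'ark\"ozy, On finite pseudorandom binary sequences I, \textit{Acta Arith.} 82 (1997), 365--377.

\bibitem{Me15} I.~Mercer, Improved bounds on the peak sidelobe level of binary sequences, arXiv:1511.05023.

\bibitem{OD14} R.~O'Donnell, \textit{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Ri09} E.~Rio, Moment inequalities for sums of dependent random variables under projective conditions, \textit{J. Theoret. Probab.} 22 (2009), 146--163.

\bibitem{Sc14} K.-U.~Schmidt, The correlation measures of finite sequences: limiting distributions and minimum values, arXiv:1404.0172.

\bibitem{Ta20} P.-A.~Tahay, Discrete correlation of order 2 of generalized Rudin-Shapiro sequences on alphabets of arbitrary size, arXiv:2002.12074.

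\bibitem{We74} L.~R.~Welch, Lower bounds on the maximum cross correlation of signals, \textit{IEEE Trans. Inform. Theory} 20 (1974), 397--399.

\end{thebibliography}
}

\end{document}
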